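\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,dsfont,amssymb,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}
\newcommand{\E}{\mathds{E}}
\newcommand{\N}{\mathds{N}}
\newcommand{\Z}{\mathds{Z}}
\newcommand{\one}{\mathds{1}}
\newcommand{\cT}{\mathcal{T}}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\renewcommand{\phi}{\varphi}
\newcommand{\hphi}{\hat\varphi}
\newcommand{\dx}{\;\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sigmainv}{\Sigma_{\mathrm{inv}}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
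\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title[Convergence of Images without an Invariant Measure]{Convergence of Images and the Perron-Frobenius Operator without an Invariant Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gerlach proved that, for a bimeasurable probability preserving map, the powers of the Perron-Frobenius operator converge strongly if and only if the forward images of every set converge in the measure algebra. We characterize both kinds of convergence for arbitrary null-preserving maps. The powers converge strongly if and only if, for every set of positive measure, the overlap of consecutive essential images stays bounded away from zero in the long run. It suffices to test this along one fixed, arbitrarily sparse sequence of times, and the invariant measure is part of the conclusion. We also treat weak convergence and give a second criterion with the optimal constant $1/2$. The results hold for semiflows and for all countable commutative semigroups.
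\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Let $(\Omega,\Sigma,\mu)$ be a probability space and let $\phi\colon\Omega\to\Omega$ be measurable and \emph{null-preserving}, i.e.\ $\phi_*\mu\ll\mu$. Densities are transported by the \emph{Perron-Frobenius operator} $P$ on the real space $L^1=L^1(\Omega,\Sigma,\mu)$, which is determined by
\[ \int_A Pf\dx\mu=\int_{\phi^{-1}(A)}f\dx\mu\qquad(f\in L^1,\ A\in\Sigma).\]
This setting includes $\sigma$-finite measures, as these can be replaced by equivalent probability measures. We ask whether strong convergence of $(P^n)$ can be read off from the forward images of sets.

If $\mu$ is invariant and $\phi$ is \emph{bimeasurable}, so that images of measurable sets are measurable, the answer is known. By results of Rokhlin \cite{rokhlin} and Lin \cite{lin1971}, $P^nf\to\int f\dx\mu$ for all $f$ if and only if $\mu(\phi^n(A))\to1$ whenever $\mu(A)>0$. Gerlach \cite[Thm 1.1]{gerlach} extended this to non-ergodic systems. He showed that strong convergence of $(P^n)$, convergence of all sequences $(\phi^n(A))$ in the measure algebra, and equality of the tail and the invariant $\sigma$-algebra modulo nullsets are equivalent. Later, Zweim\"uller \cite{zweimueller} developed the calculus of essential images and used it to remove bimeasurability from Rokhlin's criterion and other classical results.

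If $\mu$ is not invariant, the criteria we know of are of three kinds. The first kind uses images to control the tail $\sigma$-algebra, but does not yield convergence. For instance, Lenci \cite[Prop A.2]{lenci}, building on Miernowski and Nogueira \cite{mn}, showed that all tail sets are invariant if and only if every set $A$ of positive measure satisfies $\mu(\phi^n(A)\cap\phi^{n+1}(A))>0$ for some $n$; see \cite{barneseigen,lin2000,zweimueller} for related conditions for exactness. The second kind, due to Bartoszek and Brown \cite{bb} and Zaharopol \cite{zaharopol}, deduces convergence from overlapping supports, provided that an invariant density is given. The third kind consists of the lower bound theorems of Lasota and Yorke \cite{ly}, Ding \cite{ding} and Gerlach and Gl\"uck \cite{gg}. These produce an invariant density, but require estimates for the values of $P^nf$.

We show that the images alone decide about convergence, for every null-preserving map. Since the proofs are the same, we work with more general time sets. Throughout, $S$ is a commutative monoid, directed by $s\le t$ if $t\in s+S$, and limits in $s$ refer to this direction. We write $s_k\to\infty$ if every $s\in S$ satisfies $s\le s_k$ for all large $k$. We assume that such a sequence exists and fix an increasing one, $(r_k)$, by passing to partial sums. This covers all countable $S$ as well as $[0,\infty)^d$. A \emph{dynamical system} is a family $(\phi_s)_{s\in S}$ of measurable null-preserving maps on $\Omega$ with $\phi_0=\mathrm{id}$ and $\phi_{s+t}=\phi_s\circ\phi_t$. No regularity in $s$ is required. The associated Perron-Frobenius operators $P_s$ form a semigroup of positive contractions and satisfy
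\begin{equation}\label{eqn:module}
P_s\bigl(f\cdot(g\circ\phi_s)\bigr)=g\cdot P_sf\qquad(f\in L^1,\ g\in L^\infty).
\end{equation}
A single map corresponds to $S=\N_0$ and $\phi_n=\phi^n$.

Unless stated otherwise, sets are identified modulo nullsets. They converge \emph{in the measure algebra} if they converge for the metric $\mu(A\triangle B)$. Unions and intersections of monotone families indexed by $S$ are taken in the measure algebra; they can be computed along $(r_k)$ and are the limits of these families. Following \cite{zweimueller}, we call
\[ \hphi_s(A)\coloneqq\{P_s\one_A>0\} \]
the \emph{essential image} of $A\in\Sigma$. The definition of $P_s$ and \eqref{eqn:module} give
\begin{gather}
\hphi_s(A)\subseteq B\iff A\subseteq\phi_s^{-1}(B),\label{eqn:adjoint}\\
\hphi_s\bigl(A\cap\phi_s^{-1}(B)\bigr)=\hphi_s(A)\cap B.\label{eqn:projection}
\end{gather}
By \eqref{eqn:adjoint}, $\hphi_s$ preserves countable unions, maps non-null sets to non-null sets, and satisfies $\hphi_{s+t}=\hphi_s\circ\hphi_t$. If $\phi_s$ is bimeasurable and maps nullsets to nullsets, then $\hphi_s(A)$ is the usual image.

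Let $\Sigma_s$ consist of all sets in $\Sigma$ that agree up to a nullset with some $\phi_s^{-1}(B)$, $B\in\Sigma$. The \emph{tail} and the \emph{invariant $\sigma$-algebra} are
\[ \Sigma_\infty\coloneqq\bigcap_{s\in S}\Sigma_s,\qquad \Sigmainv\coloneqq\{A\in\Sigma:\mu(A\triangle\phi_s^{-1}(A))=0\text{ for all }s\in S\}.\]
For $S=\N_0$ these are the completed $\sigma$-algebras of \cite{gerlach}, as one sees by forming upper limits of sets. The smallest invariant set containing $A$ is $A^*\coloneqq\{\E(\one_A|\Sigmainv)>0\}$.

Two distinguished sets remain to be defined. The supports $\{g>0\}$ of the common fixed points $0\le g\in L^1$ of $(P_s)$ form a family that is closed under countable unions. It therefore has a largest member $C$, which may be empty. We choose a fixed point $g_0\geq0$ with $\{g_0>0\}=C$ and denote by $m\coloneqq g_0\mu$ the corresponding finite invariant measure. From $m(\phi_s^{-1}(\Omega\setminus C))=0$ we get $C\subseteq\phi_s^{-1}(C)$, and thus
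\begin{equation}\label{eqn:basin}
\hphi_s(C)\subseteq C\qquad\text{and}\qquad\phi_s^{-1}(C)\uparrow C^*.
\end{equation}
The second set is the \emph{eventual range} $R\coloneqq\bigcap_{s}\hphi_s(\Omega)$. It contains $C$, because $m(\hphi_s(\Omega))=m(\phi_s^{-1}(\hphi_s(\Omega)))=m(\Omega)$.

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $(\phi_s)_{s\in S}$ be a dynamical system and let $S_0$ generate the monoid $S$. The following assertions are equivalent.
\begin{enumerate}[(i)]
\item The net $(P_s)$ converges strongly on $L^1$.
\item There is $D\in\Sigma$ such that, for every non-null $A\in\Sigma$, the sets $D\cap\hphi_s(A)$ converge in the measure algebra to a non-null set.
\item There is a sequence $s_k\to\infty$ such that, for every non-null $A\in\Sigma$ and every $t\in S_0$,
\[ \liminf_{k\to\infty}\mu\bigl(\hphi_{s_k}(A)\cap\hphi_{s_k+t}(A)\bigr)>0. \]
\item For every non-null $A\in\Sigma$ there is a probability measure $\nu\ll\mu$ such that
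\[ \liminf_s\nu(\hphi_s(A))>\tfrac12. \]
\item $\Sigma_\infty=\Sigmainv$ and $C^*=\Omega$.
\end{enumerate}
In this case $h\coloneqq\lim_sP_s\one$ has support $C$, and for all $f\in L^1$ and $A\in\Sigma$
\[ P_sf\to h\cdot\E(f|\Sigmainv)\qquad\text{and}\qquad C\cap\hphi_s(A)\to C\cap A^*.\]
Moreover, (iii) then holds for every sequence $s_k\to\infty$.
\end{theorem}

For a single map one may take $S_0=\{1\}$. Thus $(P^n)$ converges strongly if and only if
\[ \liminf_{n\to\infty}\mu\bigl(\hphi^n(A)\cap\hphi^{n+1}(A)\bigr)>0\quad\text{whenever }\mu(A)>0, \]
and it is enough to check this along, say, $n=k!$. The sequence must not depend on $A$, however. In Example \ref{ex:walk} there is no invariant density, although for every non-null $A$ the overlap tends to $1$ along a set of times of density one.

The equivalence of (i) and (v) is a routine consequence of Lin's theorem \cite{lin1971}. What is new, to our knowledge, is that each of (ii)--(iv) is sufficient. In particular, Theorem \ref{thm:main} strengthens Ding's theorem \cite[Thm 1.1]{ding}, whose hypothesis provides for each non-null $A$ a non-zero $0\le g\in L^1$ with $\norm{(P^n\one_A-g)^-}_1\to0$. For $\nu\coloneqq g\mu/\norm{g}_1$ this implies $\nu(\hphi^n(A))\to1$, whereas (iv) ignores the values of $P^n\one_A$ and allows its support to miss almost half of $\nu$.

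The set $D$ in (ii) cannot be omitted. Let $\mu$ charge every point of $\Omega=\N_0$. For $\phi(j)=\max\{j-1,0\}$ the powers of $P$ converge, while the images of the even numbers oscillate. For $\phi(j)=j+1$ all images converge to $\emptyset$, while the powers of $P$ diverge. Our second theorem determines exactly when the full images converge.

\begin{theorem}\label{thm:sets}
For every dynamical system $(\phi_s)_{s\in S}$ the following assertions are equivalent.
\begin{enumerate}[(i)]
\item For every $A\in\Sigma$ the net $(\one_{\hphi_s(A)})$ converges in $L^1$.
\item $R=C$, and $(P_sf)$ converges in $L^1$ for every $f\in L^1$ vanishing outside $R$.
\end{enumerate}
In this case $\hphi_s(A)\to R\cap A^*$ for all $A\in\Sigma$. The equivalence remains true if convergence is replaced by weak convergence in both assertions.
\end{theorem}

The theorem of \cite{gerlach} concerns set-theoretic images, under which nullsets may grow. These can be handled as well. For an arbitrary subset $X\subseteq\Omega$ let $[X]$ be its \emph{measurable hull}, the smallest element of the measure algebra with a representative containing $X$.

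\begin{corollary}\label{cor:hulls}
Let $\phi\colon\Omega\to\Omega$ be measurable and let $\phi_*\mu$ be equivalent to $\mu$. The following assertions are equivalent.
\begin{enumerate}[(i)]
\item For every set $A\in\Sigma$ the hulls $[\phi^n(A)]$ converge in the measure algebra.
\item $(P^n)$ converges strongly and $\lim P^n\one>0$ almost everywhere.
\item $\phi$ preserves a probability measure equivalent to $\mu$, and $\Sigma_\infty=\Sigmainv$.
\end{enumerate}
In this case $[\phi^n(X)]\to\bigl[\bigcup_{j,k\ge0}\phi^{-j}(\phi^k(X))\bigr]$ for every $X\subseteq\Omega$.
\end{corollary}

For invariant $\mu$ and bimeasurable $\phi$ this is \cite[Thm 1.1]{gerlach}. So bimeasurability is not needed there, and for maps with $\phi_*\mu$ equivalent to $\mu$ the invariant measure is forced by the convergence of the images.

Our last result describes what happens at and below the threshold $1/2$. Let
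\[ \kappa\coloneqq\inf_{\mu(A)>0}\ \sup_{\nu}\ \liminf_s\nu(\hphi_s(A)), \]
where $\nu$ runs through all probability measures $\nu\ll\mu$.

\begin{theorem}\label{thm:kappa}
For every dynamical system, $\kappa\in\{0\}\cup\{1/p:p\in\N\}$. Moreover:
\begin{enumerate}[(a)]
\item $\kappa=1$ if and only if $(P_s)$ converges strongly.
\item If $\kappa=1/p$, then $(P_{p!\,s})_{s\in S}$ converges strongly.
\item For a single map, $\kappa>0$ if and only if $(P^{kn})_{n\in\N}$ converges strongly for some $k\in\N$.
\item If $kS=S$ for all $k\in\N$, as for semiflows, then $\kappa\in\{0,1\}$.
\end{enumerate}
\end{theorem}

A cyclic permutation of $p$ points has $\kappa=1/p$. The case $p=2$ shows that the strict inequality in Theorem \ref{thm:main}(iv) cannot be relaxed to $\geq$. For semiflows, on the other hand, $1/2$ may be replaced by any positive constant independent of $A$.

We close the introduction by noting that commutativity cannot be dropped. Endow $\{0,1\}^\N$ with the Bernoulli measure with weights $(1/3,2/3)$, let $\sigma$ be the shift and let $\tau$ flip the first coordinate. Since $\sigma\tau=\sigma$, the maps $\sigma^n$ and $\tau\sigma^n$, $n\in\N_0$, form a monoid $S$, which is directed by $\alpha\le\beta$ if $\beta\in S\alpha$. As $\sigma$ is exact, the essential images of every non-null set converge to $\Omega$ along $S$. Nevertheless $P_{\sigma^n}\one=\one\ne P_\tau\one=P_{\tau\sigma^n}\one$ for all $n$.

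\section{Existence of Invariant Measures}\label{sec:invariant}

This section contains two ways of obtaining invariant measures from forward images. They rest on two classical facts, which we prove because we need them for general $S$. The first is Lin's theorem \cite{lin1971}; see also \cite{derriennic}.

\begin{lemma}\label{lem:lin}
For every $f\in L^1$ we have $\lim_s\norm{P_sf}_1=\norm{\E(f|\Sigma_\infty)}_1$. Moreover, $\Sigma_\infty=\Sigmainv$ if and only if $\lim_s\norm{P_sf-P_{s+t}f}_1=0$ for all $f\in L^1$ and $t\in S$.
\end{lemma}
\begin{proof}
By the factorization lemma, the unit ball of $L^\infty(\Omega,\Sigma_s,\mu)$ consists of the functions $g\circ\phi_s$ with $\norm{g}_\infty\le1$. Hence $\norm{P_sf}_1=\norm{\E(f|\Sigma_s)}_1$ by duality. This quantity decreases in $s$, and the reverse martingale theorem along $(r_k)$ identifies its limit. For the second claim, note that $\E(f-P_tf|\Sigma_\infty)=0$ means $\int_Af\dx\mu=\int_{\phi_t^{-1}(A)}f\dx\mu$ for all $A\in\Sigma_\infty$. This holds for all $f$ and $t$ exactly when all tail sets are invariant.
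\end{proof}

The second fact goes back to Hajian and Kakutani \cite{hk}, and its proof by invariant means to Sucheston \cite{sucheston} and Neveu \cite{neveu}. We call $W\in\Sigma$ \emph{weakly wandering} if the sets $\phi_{s_k}^{-1}(W)$ are pairwise disjoint for some sequence $s_k\to\infty$.

\begin{lemma}\label{lem:wandering}
\begin{enumerate}[(a)]
\item Every non-null $B\subseteq\Omega\setminus C$ contains a non-null weakly wandering set.
\item There are sets $B_k\uparrow\Omega\setminus C$ such that $\liminf_s\mu(\phi_s^{-1}(B_k))=0$ for each $k\in\N$. If $\Sigma_\infty=\Sigmainv$, they satisfy $\lim_s\mu(\phi_s^{-1}(B_k))=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Being commutative, $S$ admits a translation invariant mean $M$ on $\ell^\infty(S)$. The set function
\[ \lambda(E)\coloneqq M\bigl(s\mapsto\mu(\phi_s^{-1}(E))\bigr)\qquad(E\in\Sigma) \]
is finitely additive, is invariant under each $\phi_t$ and vanishes on nullsets.

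(a) We use the Yosida-Hewitt decomposition \cite[Sec 1]{yh}: $\lambda=\lambda_c+\lambda_p$, where $\lambda_c$ is the largest countably additive measure below $\lambda$, and for each $\eps>0$ there is $F\in\Sigma$ with $\mu(F)>1-\eps$ and $\lambda_p(F)=0$. The measure $\lambda_c\circ\phi_t^{-1}$ lies below $\lambda\circ\phi_t^{-1}=\lambda$, hence below $\lambda_c$, and has the same total mass as $\lambda_c$. So $\lambda_c$ is invariant. Since $\lambda_c\ll\mu$, it is concentrated on $C$. After intersecting $B$ with a suitable $F$ we may therefore assume that $\lambda(B)=0$.

We choose $u_k\ge r_k$ recursively such that
\[ \sum_{j=1}^k\mu\bigl(\phi_{u_j+\dots+u_k}^{-1}(B)\bigr)<2^{-k-1}\mu(B). \]
This is possible because, for $u_k=r_k+u$, the left-hand side has mean zero as a function of $u$. The set $W\coloneqq B\setminus\bigcup_k\bigcup_{j\le k}\phi^{-1}_{u_j+\dots+u_k}(B)$ has measure at least $\mu(B)/2$. With $s_k\coloneqq u_1+\dots+u_k$ we have $s_k\to\infty$ and, for $i<k$,
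\[ \phi_{s_i}^{-1}(W)\cap\phi_{s_k}^{-1}(W)=\phi_{s_i}^{-1}\bigl(W\cap\phi^{-1}_{u_{i+1}+\dots+u_k}(W)\bigr)=\emptyset. \]

(b) By (a) and exhaustion, $\Omega\setminus C$ is the union of a sequence of weakly wandering sets. Let $B_k$ be the union of the first $k$ of them. If $W$ is weakly wandering along $(s_j)$, then
\begin{equation}\label{eqn:wandering}
\sum_{j=1}^n\mu\bigl(\phi_{s+s_j}^{-1}(W)\bigr)\le1\qquad(s\in S,\ n\in\N).
\end{equation}
Applying $M$ yields $n\lambda(W)\le1$ for all $n$. Hence $\lambda(B_k)=0$, and the first claim follows from the translation invariance of $M$. If $\Sigma_\infty=\Sigmainv$, then Lemma \ref{lem:lin} shows for each $j$ that
\[ \mu\bigl(\phi_{s+s_j}^{-1}(W)\bigr)-\mu\bigl(\phi_s^{-1}(W)\bigr)=\int_W(P_{s+s_j}\one-P_s\one)\dx\mu\to0. \]
Now \eqref{eqn:wandering} gives $n\limsup_s\mu(\phi_s^{-1}(W))\le1$ for all $n$, and the second claim follows.
\end{proof}

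The first part of the next proposition is a relative of Straube's criterion \cite{straube}, which asks for a uniform bound on the preimages of small sets. Its second part is what permits sparse sequences in Theorem \ref{thm:main}.

\begin{proposition}\label{prop:basin}
We have $C^*=\Omega$ if and only if $\liminf_s\mu(\hphi_s(A))>0$ for every non-null $A\in\Sigma$. If $\Sigma_\infty=\Sigmainv$, then $C^*=\Omega$ already follows if there is a sequence $s_k\to\infty$ such that $\liminf_k\mu(\hphi_{s_k}(A))>0$ for every non-null $A\in\Sigma$.
\end{proposition}
\begin{proof}
Let $C^*=\Omega$ and $\mu(A)>0$. By \eqref{eqn:basin} there is $t$ such that $A\cap\phi_t^{-1}(C)$ is non-null, and then $m(\hphi_t(A))>0$ by \eqref{eqn:projection}. Since $\hphi_s(A)\subseteq\phi_u^{-1}(\hphi_{s+u}(A))$ and $m$ is invariant, $m(\hphi_s(A))$ increases in $s$. Thus
\begin{equation}\label{eqn:positive}
\lim_sm(\hphi_s(A))>0,
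\end{equation}
and $m\ll\mu$ implies $\liminf_s\mu(\hphi_s(A))>0$.

Now suppose that the invariant set $N\coloneqq\Omega\setminus C^*$ is non-null. With the sets $B_k$ from Lemma \ref{lem:wandering}, choose $t_k\ge r_k$ such that $\mu(\phi_{t_k}^{-1}(B_k))<2^{-k-1}\mu(N)$. If $\Sigma_\infty=\Sigmainv$, we can take $(t_k)$ to be a subsequence of any given sequence $s_k\to\infty$. The set
\[ A\coloneqq N\setminus\bigcup_{k\in\N}\phi_{t_k}^{-1}(B_k) \]
is non-null and contained in $\phi_{t_k}^{-1}(N\setminus B_k)$ for each $k$. By \eqref{eqn:adjoint} we obtain $\mu(\hphi_{t_k}(A))\le\mu(N\setminus B_k)\to0$. This proves both remaining implications.
\end{proof}

For an invertible nonsingular map the set functions $A\mapsto\mu(\phi^n(A))$ are measures, and if they converge, the Vitali-Hahn-Saks theorem provides an invariant measure. In general they are merely subadditive. We get around this by choosing the set $A$ at random.

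\begin{proposition}\label{prop:range}
If the real net $(\mu(\hphi_s(A)))_{s\in S}$ converges for every $A\in\Sigma$, then $R=C$.
\end{proposition}
\begin{proof}
Otherwise Lemma \ref{lem:wandering} yields a non-null set $W\subseteq R$ and $s_k\to\infty$ such that the sets $W_k\coloneqq\phi_{s_k}^{-1}(W)$ are pairwise disjoint. By \eqref{eqn:projection},
\begin{equation}\label{eqn:switch}
\hphi_{s_k}(W_k)=\hphi_{s_k}(\Omega)\cap W=W,\qquad\hphi_{s_k}(W_j)\cap W=\emptyset\quad(j\ne k).
\end{equation}
Let $\rho$ be the fair coin tossing measure on $\{-1,1\}^\N$. For $x\in\{-1,1\}^\N$ put
\[ A_x\coloneqq\bigcup_{j\colon x_j=1}W_j\qquad\text{and}\qquad F_k(x)\coloneqq\mu(\hphi_{s_k}(A_x)). \]
As $\hphi_{s_k}$ preserves countable unions, $F_k$ is an increasing limit of functions of finitely many coordinates and hence measurable. By \eqref{eqn:switch}, the difference $F_k(x)-\frac12(1+x_k)\mu(W)$ does not depend on $x_k$. Therefore
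\[ \int x_kF_k(x)\dx\rho(x)=\tfrac12\mu(W)>0\qquad(k\in\N). \]
By assumption $(F_k)$ converges pointwise, and thus in $L^2(\rho)$, to some $F$. The coordinate functions are orthonormal, so that $\int x_kF\dx\rho\to0$. It follows that $\int x_kF_k\dx\rho\to0$, a contradiction.
\end{proof}

We end this section with the example announced in the introduction. It shows that the times in Proposition \ref{prop:basin} and Theorem \ref{thm:main} may not depend on $A$, and that Ces\`aro convergence is not enough in Proposition \ref{prop:range}.

\begin{example}\label{ex:walk}
Let $\Omega$ be the real line with Lebesgue measure $\ell$, put $I_j\coloneqq[j,j+1)$ for $j\in\Z$, and let $\mu$ be a probability measure whose density is a positive constant on each $I_j$. Define $\phi(x)\coloneqq j-1+3(x-j)$ for $x\in I_j$. Images and essential images agree for this map. We claim that $C=\emptyset$, but that
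\begin{equation}\label{eqn:cesaro}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\mu(\phi^n(A))=1\qquad\text{whenever }\mu(A)>0.
\end{equation}
By \eqref{eqn:cesaro}, $\mu(\phi^n(A)\cap\phi^{n+1}(A))\to1$ along a set of density one.

If $x$ is uniformly distributed on $I_i$, then $(\lfloor\phi^n(x)\rfloor)$ is a random walk with steps uniformly distributed on $\{-1,0,1\}$. Denoting its $n$-step distribution by $p_n$, we have
\[ \ell(I_i\cap\phi^{-n}(B))=p_n(j-i)\,\ell(B)\qquad\text{for measurable }B\subseteq I_j. \]
The local limit theorem provides $c,K>0$ such that $p_n(j)\le K/\sqrt{n+1}$ for all $n$ and $j$, and $\sqrt n\,p_n(j)\to c$ for each $j$. In particular $\int_{\phi^{-n}(I_j)}f\dx\ell\to0$ for bounded $f$ with bounded support, and by density for all $\ell$-integrable $f$. Hence $C=\emptyset$.

Let $\mu(A)>0$, $j\in\Z$ and $\eps>0$. By Lebesgue's density theorem there is a triadic interval $J$ of some length $3^{-r}\le1$ with $\ell(J\setminus A)<\eps\ell(J)$. The map $\phi^r$ sends $J$ affinely onto some $I_i$, so $E\coloneqq I_i\setminus\phi^r(A)$ satisfies $\ell(E)<\eps$. For $V_N\coloneqq\sum_{n=1}^N\one_{I_j}\circ\phi^n$ the Markov property gives
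\[ \int_{I_i}V_N^2\dx\ell\le2\sum_{1\le n\le n'\le N}p_n(j-i)\,p_{n'-n}(0)\le8K^2N. \]
Put $H_n\coloneqq I_j\setminus\phi^{n+r}(A)$. Then $I_i\cap\phi^{-n}(H_n)\subseteq E\cap\phi^{-n}(I_j)$, and by the Cauchy-Schwarz inequality
\[ \sum_{n=1}^Np_n(j-i)\,\ell(H_n)\le\int_EV_N\dx\ell\le K\sqrt{8\eps N}. \]
There is $n_0$ such that $p_n(j-i)\ge c/(2\sqrt N)$ whenever $n_0\le n\le N$. Consequently,
\[ \limsup_{N\to\infty}\frac1N\sum_{n=1}^N\ell(I_j\setminus\phi^n(A))=\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\ell(H_n)\le\frac{2K\sqrt{8\eps}}{c}. \]
Letting $\eps\to0$ and summing over $j$ with the weights $\mu(I_j)$, we obtain \eqref{eqn:cesaro}.
\end{example}

\section{Convergence of Images}\label{sec:main}

Here we prove Theorems \ref{thm:main} and \ref{thm:sets} and Corollary \ref{cor:hulls}, after two lemmas and a remark. The first lemma is the argument of Miernowski and Nogueira \cite{mn} and Lenci \cite[Prop A.2]{lenci}, written for essential images.

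\begin{lemma}\label{lem:overlap}
Let $B\in\Sigma_\infty$. Then $\hphi_s(B)\cap\hphi_s(\Omega\setminus B)=\emptyset$ for all $s\in S$. If $B\ne\phi_t^{-1}(B)$ for some $t\in S$, then there is a non-null $A\in\Sigma$ such that $\hphi_s(A)\cap\hphi_{s+t}(A)=\emptyset$ for all $s\in S$.
\end{lemma}
\begin{proof}
Write $B=\phi_s^{-1}(B_s)$. By \eqref{eqn:adjoint}, $\hphi_s(B)\subseteq B_s$ and $\hphi_s(\Omega\setminus B)\subseteq\Omega\setminus B_s$. For the second claim we may assume, passing to the complement of $B$ if necessary, that $A\coloneqq B\setminus\phi_t^{-1}(B)$ is non-null. Then $A\subseteq B$ and $\hphi_t(A)\subseteq\Omega\setminus B$, and the first claim applies.
\end{proof}

In order to treat essential images and hulls at the same time, we call a family $(A_s)_{s\in S}$ in $\Sigma$ a \emph{superorbit} if $A_s\subseteq\phi_t^{-1}(A_{s+t})$ for all $s,t\in S$. By \eqref{eqn:adjoint}, $(\hphi_s(A))$ is a superorbit for every $A\in\Sigma$.

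\begin{lemma}\label{lem:preserving}
Assume that $\mu$ is invariant under every $\phi_s$.
\begin{enumerate}[(a)]
\item If $B\in\Sigma_\infty$, then $P_s\one_B=\one_{\hphi_s(B)}$ for all $s\in S$.
\item For every superorbit $(A_s)$ there is $B\in\Sigma_\infty$ with $\mu(A_s\triangle\hphi_s(B))\to0$.
\item Endow $L^1$ with either the norm or the weak topology. If $(P_sf)$ converges for all $f\in L^1$, then $(\one_{A_s})$ converges for every superorbit $(A_s)$. If $(\one_{\hphi_s(A)})$ converges for all $A\in\Sigma$, then $(P_sf)$ converges for all $f\in L^1$.
\item If $(P_s)$ converges strongly, then the limit of a superorbit $(A_s)$ is an invariant set that contains every $A_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $P_s\one=\one$, formula \eqref{eqn:module} gives $P_s\one_{\phi_s^{-1}(E)}=\one_E$ for all $E\in\Sigma$.

(a) By this identity $P_s\one_B$ is an indicator function, and its support is $\hphi_s(B)$.

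(b) The sets $\phi_s^{-1}(A_s)\in\Sigma_s$ increase with $s$, so their union $B$ belongs to $\Sigma_\infty$. By (a),
\[ \mu(A_s\triangle\hphi_s(B))=\norm[\big]{P_s\bigl(\one_B-\one_{\phi_s^{-1}(A_s)}\bigr)}_1=\mu\bigl(B\setminus\phi_s^{-1}(A_s)\bigr)\to0. \]

(c) The first statement follows from (a) and (b). For the second, note that the $P_s$ are contractions, so that in either topology the functions $f$ for which $(P_sf)$ converges form a norm closed subspace. This subspace contains $L^1(\Omega,\Sigma_\infty,\mu)$ by (a), and it contains every $f-\E(f|\Sigma_\infty)$ by Lemma \ref{lem:lin}.

(d) By Lemma \ref{lem:lin} the set $B$ constructed in (b) is invariant. Hence $\hphi_s(B)=B$ and $A_s\to B$. Finally, $\mu(A_s\setminus B)=\mu(\phi_s^{-1}(A_s)\setminus B)=0$.
\end{proof}

\begin{remark}\label{rem:restriction}
If $C\neq\emptyset$, we normalize $m$ and may apply Lemma \ref{lem:preserving} to the same maps on $(\Omega,\Sigma,m)$. The two systems are related as follows. Multiplication by $g_0$ maps $L^1(m)$ isometrically onto the space of all $f\in L^1(\mu)$ vanishing outside $C$, and it intertwines the Perron-Frobenius operators. For $A\subseteq C$ the essential images with respect to $m$ are the sets $\hphi_s(A)$, by \eqref{eqn:adjoint} and \eqref{eqn:basin}. For arbitrary $A\in\Sigma$, the family $(\hphi_s(A))$ is a superorbit with respect to $m$. Lastly, $m$ and $\mu$ are equivalent on $C$. On $\{f:0\le f\le\one_C\}$ the spaces $L^1(m)$ and $L^1(\mu)$ therefore induce the same norm topology and the same weak topology.
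\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) $\Rightarrow$ (v): Lemma \ref{lem:lin} yields $\Sigma_\infty=\Sigmainv$. The set $N\coloneqq\Omega\setminus C^*$ is invariant, so $\lim_sP_s\one_N$ is a positive fixed point of norm $\mu(N)$ that vanishes outside $N$. It also vanishes outside $C$, and hence $\mu(N)=0$.

(v) $\Rightarrow$ (i) and (ii): The function $e\coloneqq\E(g_0|\Sigmainv)$ has support $C^*=\Omega$. Thus $h\coloneqq g_0/e$ has support $C$ and satisfies $\E(h|\Sigmainv)=\one$. If $u$ is $\Sigmainv$-measurable and $ug_0$ is integrable, then $ug_0$ is a fixed point of $(P_s)$; this follows from \eqref{eqn:module} for bounded $u$ and by truncation in general. So for $f\in L^1$ the function $Qf\coloneqq h\cdot\E(f|\Sigmainv)$ is an integrable fixed point, and
\[ \E(f-Qf|\Sigma_\infty)=\E(f-Qf|\Sigmainv)=0. \]
By Lemma \ref{lem:lin}, $P_sf\to Qf$. In particular $P_s\one\to h$.

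We pass from functions to their supports as in \cite{gerlach}. For $A\in\Sigma$ the function $Q\one_A\geq0$ has support $C\cap A^*$ and norm $\mu(A)$. Since
\[ \int_{\Omega\setminus\hphi_s(A)}Q\one_A\dx\mu\le\norm{P_s\one_A-Q\one_A}_1\to0, \]
we get $\mu((C\cap A^*)\setminus\hphi_s(A))\to0$. On the other hand, $\hphi_s(A)\subseteq A^*$ by \eqref{eqn:adjoint}. Hence $C\cap\hphi_s(A)\to C\cap A^*$, and this set is non-null if $A$ is. This proves (ii) with $D=C$, as well as the formulas for the limits.

(ii) $\Rightarrow$ (iv): Let $L$ be the limit of $D\cap\hphi_s(A)$ and let $\nu$ be the normalized restriction of $\mu$ to $L$. Then
\begin{equation}\label{eqn:one}
\lim_s\nu(\hphi_s(A))=1.
\end{equation}

(iv) $\Rightarrow$ (iii): Given a non-null $A$, choose $\nu$ and $\delta>0$ with $\nu(\hphi_s(A))\ge\frac12+\delta$ for all large $s$. For these $s$ and all $t$ we have $\nu(\hphi_s(A)\cap\hphi_{s+t}(A))\ge2\delta$. As $\nu\ll\mu$, the $\mu$-measures of these intersections are bounded away from zero as well. So (iii) holds for every sequence $s_k\to\infty$.

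(iii) $\Rightarrow$ (v): By Lemma \ref{lem:overlap}, every tail set is invariant under $\phi_t$ for all $t\in S_0$, and hence for all $t\in S$. Thus $\Sigma_\infty=\Sigmainv$. Moreover, (iii) implies $\liminf_k\mu(\hphi_{s_k}(A))>0$ for every non-null $A$. The second part of Proposition \ref{prop:basin} now gives $C^*=\Omega$.
\end{proof}

As a consequence we obtain a version of Rokhlin's criterion in which no invariant measure is presupposed.

\begin{corollary}\label{cor:rokhlin}
Let $s_k\to\infty$. The following assertions are equivalent.
\begin{enumerate}[(i)]
\item There is a probability density $h$ with $P_sf\to h\int f\dx\mu$ for all $f\in L^1$.
\item There is a probability measure $\nu\ll\mu$ with $\liminf_k\nu(\hphi_{s_k}(A))>\frac12$ for every non-null $A\in\Sigma$.
\end{enumerate}
Furthermore, $\mu(\hphi_{s_k}(A))\to1$ for every non-null $A$ if and only if $\Sigma_\infty$ is trivial and there is an invariant probability measure equivalent to $\mu$.
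\end{corollary}
\begin{proof}
If (i) holds, then $\mu(A)\int_{\Omega\setminus\hphi_s(A)}h\dx\mu\le\norm{P_s\one_A-\mu(A)h}_1\to0$, so $\nu\coloneqq h\mu$ satisfies (ii). If (ii) holds, then $\Sigma_\infty$ is trivial by the first claim of Lemma \ref{lem:overlap}, and $C^*=\Omega$ by Proposition \ref{prop:basin}. Theorem \ref{thm:main} gives (i).

If $\mu(\hphi_{s_k}(A))\to1$ for all non-null $A$, then (ii) holds, so $\Sigma_\infty$ is trivial and $C$ is non-null. Taking $A=C$ and using \eqref{eqn:basin}, we find $C=\Omega$. The converse is contained in Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sets}]
We treat both topologies together. In either case (i) implies that $(\mu(\hphi_s(A)))$ converges for all $A$, so that $R=C$ by Proposition \ref{prop:range}. We may therefore assume $R=C$ throughout. Then, for every $A\in\Sigma$,
\begin{equation}\label{eqn:outside}
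\mu(\hphi_s(A)\setminus C)\le\mu(\hphi_s(\Omega)\setminus R)\to0.
\end{equation}
If $C=\emptyset$, all claims follow from this. Otherwise, \eqref{eqn:outside} shows that (i) is equivalent to the convergence of $(\one_{C\cap\hphi_s(A)})$ for all $A$. By Remark \ref{rem:restriction} and Lemma \ref{lem:preserving}(c), this holds if and only if $(P_sf)$ converges for all $f$ vanishing outside $C$.

It remains to identify $L\coloneqq\lim_s\hphi_s(A)$ in the case of norm convergence. We have $L\subseteq C\cap A^*$ by \eqref{eqn:outside} and \eqref{eqn:adjoint}. By Lemma \ref{lem:preserving}(d), applied to $m$, the set $L'\coloneqq C\setminus L$ satisfies $L'\subseteq\phi_s^{-1}(L')$ and $L'\cap\hphi_s(A)=\emptyset$ for all $s$. Hence $\bigcup_s\phi_s^{-1}(L')$ is an invariant set that contains $L'$ and is disjoint from $A$. It follows that $L'\cap A^*=\emptyset$, so $L=C\cap A^*$.
\end{proof}

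\begin{proof}[Proof of Corollary \ref{cor:hulls}]
The assumption on $\phi_*\mu$ gives $\hphi(\Omega)=\Omega$, so $R=\Omega$. Assertions (ii) and (iii) are equivalent by Theorem \ref{thm:main}.

(i) $\Rightarrow$ (ii): Let $A\in\Sigma$ and fix representatives $A_n$ of $\hphi^n(A)$ for $n\geq0$. The set $A'\coloneqq\bigcap_{n\ge0}\phi^{-n}(A_n)$ agrees with $A$ up to a nullset, and $\phi^n(A')\subseteq A_n$ holds pointwise. Conversely, every measurable $H\supseteq\phi^n(A')$ satisfies $A'\subseteq\phi^{-n}(H)$ and thus contains $\hphi^n(A)$ up to a nullset. Therefore $[\phi^n(A')]=\hphi^n(A)$ for all $n$, and these sets converge by (i). Theorem \ref{thm:sets} shows that $C=\Omega$ and that $(P^n)$ converges strongly. By Theorem \ref{thm:main}, $\lim P^n\one$ has support $\Omega$.

(ii) $\Rightarrow$ (i): Since $C=\Omega$, we may replace $\mu$ by an equivalent invariant probability measure. Let $X\subseteq\Omega$ and $A_n\coloneqq[\phi^n(X)]$. If $H\supseteq\phi^{n+k}(X)$ is measurable, then $\phi^{-k}(H)\supseteq\phi^n(X)$. Hence $(A_n)$ is a superorbit, and by Lemma \ref{lem:preserving} it converges to an invariant set $B$ containing every $A_n$. Choose a representative of $B$ that contains all $\phi^n(X)$ pointwise. Then $Y\coloneqq\bigcup_{j,k\geq0}\phi^{-j}(\phi^k(X))$ is contained in $\bigcup_{j\geq0}\phi^{-j}(B)$, which equals $B$ up to a nullset. Thus $A_n\subseteq[Y]\subseteq B$ for all $n$, and so $[Y]=B$.
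\end{proof}

\section{Periodic Behavior}\label{sec:periodic}

In this section we prove Theorem \ref{thm:kappa} by identifying $1/\kappa$ as the largest orbit length of the dynamics on the tail $\sigma$-algebra. Assertion (b) of the theorem is akin to the asymptotic periodicity of Lasota, Li and Yorke \cite{lly}, but no compactness is assumed and the limit may have infinite rank. We need an elementary lemma.

\begin{lemma}\label{lem:orbits}
Let $G$ be a group of measure preserving automorphisms of the measure algebra $(\cT,m)$ of a probability space. Let $p$ be the supremum of all $q\in\N$ for which some non-null $B\in\cT$ has $q$ pairwise disjoint translates $\gamma_1B,\dots,\gamma_qB$ with $\gamma_i\in G$. Assume that $p<\infty$.
\begin{enumerate}[(a)]
\item For every non-null $B\in\cT$ there are non-null $B',U\in\cT$ such that $B'\subseteq B$, $m(U)\le p\,m(B')$ and $\gamma B'\subseteq U$ for all $\gamma\in G$.
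\item $\gamma^{p!}=\mathrm{id}$ for all $\gamma\in G$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose a non-null $B'\subseteq B$ with the largest possible number $q\le p$ of disjoint translates $\gamma_1B',\dots,\gamma_qB'$, and let $U$ be their union. If $\gamma B'\not\subseteq U$ for some $\gamma$, then $B''\coloneqq B'\setminus\gamma^{-1}U$ is non-null and has the $q+1$ disjoint translates $\gamma_1B'',\dots,\gamma_qB'',\gamma B''$. This contradicts the choice of $q$.

(b) Suppose that $\gamma^{p!}B\ne B$. Then $B_0\coloneqq B\setminus\gamma^{p!}B$ is non-null and disjoint from $\gamma^{p!}B_0$. Hence no non-null subset of $B_0$ is fixed by any of $\gamma,\gamma^2,\dots,\gamma^p$. As $\gamma$ preserves $m$, it follows inductively that the sets $B_j\coloneqq B_{j-1}\setminus\gamma^jB_{j-1}$, $1\le j\le p$, are non-null. But then $B_p,\gamma B_p,\dots,\gamma^pB_p$ are $p+1$ pairwise disjoint translates of a non-null set, which is impossible.
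\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kappa}]
If $C^*\ne\Omega$, then $\kappa=0$ by Proposition \ref{prop:basin}. To determine $\kappa$ in the remaining case, let $C^*=\Omega$ and normalize $m$. Denote by $\cT$ the tail $\sigma$-algebra of the system on $(\Omega,\Sigma,m)$ modulo $m$-nullsets, and represent its elements by subsets of $C$.

Each $\phi_s^{-1}$ induces a measure preserving, hence injective, endomorphism of the measure algebra of $m$, which maps $\cT$ into itself by commutativity. It maps $\cT$ onto itself. Indeed, let $B\in\cT$ and write $B=\phi_u^{-1}(B_u)$ modulo $m$ for each $u\in S$. Then injectivity gives $B_s=\phi_t^{-1}(B_{s+t})$ for all $t$, so that $B_s\in\cT$. By Lemma \ref{lem:preserving}(a) and Remark \ref{rem:restriction}, $B_s=\hphi_s(B)$. The restrictions $\theta_s\coloneqq\hphi_s|_\cT$ are therefore commuting measure preserving automorphisms of $\cT$. Let $G\coloneqq\{\theta_s\theta_t^{-1}:s,t\in S\}$ and define $p\in\N\cup\{\infty\}$ as in Lemma \ref{lem:orbits}. We claim that $\kappa=1/p$, where $1/\infty\coloneqq0$.

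Suppose that a non-null $B\in\cT$ has $q$ disjoint translates. After applying a suitable $\theta_u$ to all of them, they take the form $\theta_{t_1}B,\dots,\theta_{t_q}B$. For every $s$ the sets $\hphi_{s+t_1}(B),\dots,\hphi_{s+t_q}(B)$ are then pairwise disjoint. Hence $\liminf_s\nu(\hphi_s(B))\le1/q$ for every probability measure $\nu\ll\mu$. This shows $\kappa\le1/p$.

Conversely, let $p<\infty$ and $\mu(A)>0$. By Lemma \ref{lem:preserving}(b) there is $B\in\cT$ with $m(\hphi_s(A)\triangle\theta_sB)\to0$, and $m(B)>0$ by \eqref{eqn:positive}. Take $B'$ and $U$ from Lemma \ref{lem:orbits}(a) and let $\nu$ be the normalized restriction of $m$ to $U$. Then
\[ \liminf_s\nu(\hphi_s(A))=\liminf_s\nu(\theta_sB)\ge\liminf_s\nu(\theta_sB')=\frac{m(B')}{m(U)}\ge\frac1p. \]
This proves the claim, and with it the statement about the possible values of $\kappa$.

(a) If $(P_s)$ converges strongly, then $\kappa=1$ by \eqref{eqn:one}. If $\kappa=1$, then assertion (iv) of Theorem \ref{thm:main} holds.

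(b) Here $C^*=\Omega$ and $p$ is the number defined above. Put $k\coloneqq p!$. By Lemma \ref{lem:orbits}(b), $\theta_{ks}=\mathrm{id}$ for all $s$. By Lemma \ref{lem:preserving}(a), the Perron-Frobenius operators of the maps $\phi_{ks}$ on $L^1(m)$ thus fix all $\cT$-measurable functions, and by Lemma \ref{lem:lin} they converge strongly. Hence $(P_{ks}f)_s$ converges whenever $f\in L^1(\mu)$ vanishes outside $C$. For arbitrary $f\in L^1(\mu)$ and $s,t\in S$,
\[ \norm[\big]{P_{k(s+t)}f-P_{ks}(\one_CP_{kt}f)}_1\le\int_{\Omega\setminus\phi_{kt}^{-1}(C)}\abs{f}\dx\mu. \]
The right-hand side tends to zero in $t$ by \eqref{eqn:basin}. So $(P_{ks}f)_s$ is a Cauchy net.

(c) One direction is (b). Suppose that $(P^{kn})_n$ converges strongly and let $\mu(A)>0$. Applying \eqref{eqn:one} to the map $\phi^k$ and the sets $\hphi^j(A)$, $0\le j<k$, we find probability measures $\nu_j\ll\mu$ with $\lim_n\nu_j(\hphi^{kn+j}(A))=1$. Their average $\nu$ satisfies $\liminf_n\nu(\hphi^n(A))\ge1/k$. Hence $\kappa\ge1/k$.

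(d) Let $\kappa=1/p>0$ and $k\coloneqq p!$. Since $kS=S$, every $t\ge ks_0$ is of the form $ks$ with $s\ge s_0$. The convergence of $(P_{ks})$ provided by (b) therefore implies that of $(P_s)$, and $\kappa=1$ by (a).
\end{proof}

\end{document}
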